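\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Branching monoids beyond spherical actions]{Branching monoids of block subgroups of $\SL_n$ beyond spherical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avdeev and Petukhov computed the restricted branching monoids of reductive subgroups of $\SL_n$ for the flag varieties on which these subgroups act spherically. We remove the sphericity assumption for the subgroups built from any number of general linear and symplectic factors, acting on any number of copies of their tautological modules, provided the center acts on all symplectic summands by one character. For these subgroups the whole branching monoid is saturated, so that every restricted branching monoid is the set of lattice points of an explicit polyhedral cone. For two symplectic blocks with independent central characters, we show that the extreme central characters allowed by the cone and the lattice always occur, and deduce saturation in the stable range.
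\end{abstract}

\maketitle

\section{Introduction}

Let $G \supset H$ be connected reductive groups over an algebraically closed field $\FF$ of characteristic zero. The first thing to ask about the restriction of a simple $G$-module $R_G(\lambda)$ to $H$ is which simple $H$-modules $R_H(\mu)$ it contains. The pairs $(\lambda;\mu)$ that occur form the \textit{branching monoid} $\Gamma(G,H)$. If $G$ is semisimple and simply connected and $\lambda$ is only allowed to involve the fundamental weights $\pi_i$ with $i$ in a given set $I$, one gets the \textit{restricted branching monoid} $\Gamma_I(G,H)$. It governs the sections of line bundles on the flag variety $X_I$ attached to~$I$.

When $H$ acts spherically on $X_I$, the restrictions in question are multiplicity free~\cite{VK} and $\Gamma_I(G,H)$ is free. Avdeev and Petukhov found its generators for symmetric subgroups of simple groups and for $G=\SL_n$ in~\cite{AP1}, and for symplectic and orthogonal $G$ in~\cite{AP2}. Sphericity is a strong condition. For the subgroups of $\SL_n$ that are neither Levi nor symmetric, it forces $|I|\le 2$; see~\cite[Table~4]{AP1}. In every case of that table except $\Spin_7\subset\SL_8$, the derived subgroup of $H$ is a block-diagonal product of special linear and symplectic groups. Our aim is to describe $\Gamma_I(\SL_n,H)$ for subgroups of this kind without any assumption on~$I$.

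In this generality the monoid need not be free, and one looks for inequalities instead of generators. The cone spanned by $\Gamma(G,H)$ is known~\cite{BS,Res}. Moreover, every $(\lambda;\mu)\in\Gamma(G,H)$ is \textit{compatible}, that is, $\lambda$ and $\mu$ agree on the intersection of $H$ with the center of~$G$. We call $\Gamma_I(G,H)$ \textit{saturated} if it contains every compatible pair of dominant weights having a positive multiple in $\Gamma_I(G,H)$. A saturated monoid is determined by its cone.

Knutson and Tao~\cite{KT} proved saturation for tensor products of $\GL_n$-modules, and hence for Levi subgroups of $\SL_n$. Derksen and Weyman~\cite{DW} extended this to quivers. Pasquier and Ressayre~\cite{PR} checked saturation for several other pairs, among them $(\SL_{2p},\Sp_{2p})$ with $p\le 5$; see also~\cite{Fei}. More recently, saturation was proved for Newell--Littlewood numbers by Min~\cite{Min} and for tensor products of $\Spin_{2n}$-modules in the preprint~\cite{OAI}.

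To define our subgroups, fix a decomposition $\FF^n=W_1^{\oplus b_1}\oplus\dots\oplus W_t^{\oplus b_t}$ and a number $s\le t$, and consider the group
\begin{equation}\label{eq_K}
K=\Sp(W_1)\times\dots\times\Sp(W_s)\times\GL(W_{s+1})\times\dots\times\GL(W_t)\subset\GL_n .
\end{equation}
We take for $H$ the identity component of $\widehat H\cap\SL_n$, where $\widehat H$ is as follows:
\begin{enumerate}[label=\textup{(B\arabic*)},ref=\textup{B\arabic*}]
\item\label{B1} $s$, $t$, and the $b_k$ are arbitrary, and $\widehat H$ is generated by $K$ and the scalar matrices;
\item\label{B2} $s=2$, all $b_k$ equal $1$, and $\widehat H$ is generated by $K$ and the scalar transformations of $W_1$ and of $W_2$.
\end{enumerate}

Our main result, Theorem~\ref{thm_B1}, says that in case~(\ref{B1}) the monoid $\Gamma_I(\SL_n,H)$ is saturated for every~$I$. This covers the subgroups with derived subgroup $\Sp_{2p}\times\SL_q$ or $\Sp_{2p}\times\SL_q\times\SL_r$ from~\cite[Table~4]{AP1}, their analogues with any number of special linear blocks, and all block-diagonal products of symplectic groups, with or without repetitions. The simplest instances are the Levi subgroups and $\Sp_n$.

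Case~(\ref{B2}) contains the subgroups of~\cite[Table~4]{AP1} with two symplectic factors. Here the additional central character imposes an additional linear equation. Theorem~\ref{thm_B2} determines, for every $\lambda$, the extreme values of this character. It also gives saturation for $I=\{1,\dots,q\}$, where $q$ is the smaller of the ranks of the two symplectic factors.

The proofs use the honeycombs of Knutson and Tao. We rewrite Sundaram's branching rule~\cite{Sun} in terms of honeycombs invariant under a reflection (a hive version of this rule is given in~\cite{KuT}) and glue these to ordinary honeycombs. Following~\cite{KT}, we then remove cycles by deforming them; compare also~\cite{MPW}. Because of the reflection, some cycles cannot be removed and have half-integral coordinates. This also happens in~\cite{Min}, where such cycles are rounded in pairs, using that one-sided loops on a M\"obius strip must meet. Our cycles may be disjoint and may even lie in different planes. We show by an argument modeled on the Hodge index theorem that the trees attached to them meet in a way that still permits the rounding.

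We do not know whether the whole monoid is saturated in case~(\ref{B2}), nor what happens for three symplectic blocks with independent central characters. For $\SO_n\subset\SL_n$ and $\Spin_7\subset\SL_8$ saturation fails, see Remark~\ref{rem_fail}.

Notation is fixed in \S\,\ref{s_not}, and \S\,\ref{s_pre} deals with honeycombs in a single plane. The general tools are developed in \S\,\ref{s_net}. The theorems are stated in \S\,\ref{s_main} and proved in \S\S\,\ref{s_B1},\,\ref{s_B2}.

\section{Notation and conventions}\label{s_not}

We put $n_k=\dim W_k$. Dominant weights of $\GL_r$ are weakly decreasing sequences in $\ZZ^r$, and those of $\Sp_{2p}$ are partitions with at most $p$ parts. Thus a dominant weight of $K$ is a collection $\mu=(\mu^1,\dots,\mu^t)$. We identify weakly decreasing sequences with multisets. For a sequence $\alpha$, the sum of its entries is $|\alpha|$, the multiset of their negatives is $-\alpha$, and $\pm\alpha$ is the union of $\alpha$ and $-\alpha$. The Littlewood--Richardson coefficients are denoted by $c^\gamma_{\alpha\beta}$. We write $x_+=\max(x,0)$. All coordinates and deformation parameters below are rational.

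\section{Preliminaries}\label{s_pre}

\subsection{Honeycombs}

Consider the plane $\{(a,b,c)\mid a+b+c=0\}$ and the vectors $\xi_1=(0,1,-1)$, $\xi_2=(-1,0,1)$, $\xi_3=(1,-1,0)$. On a line parallel to $\xi_i$, the $i$th coordinate is constant; we call it the \textit{value} of the line.

A \textit{honeycomb} is a finite sum, taken up to subdivision, of segments parallel to the $\xi_i$ and rays with directions $\xi_i$ that is balanced at every point $P$. This means that the multiplicity at $P$ in the direction $\xi_i$ minus that in the direction $-\xi_i$ is a number $w(P)$ independent of~$i$. A honeycomb has the same number of rays in each of the three directions, called its \textit{size}. Its \textit{boundary} is the triple of multisets of values of these rays. It is \textit{integral} if all its segments and rays have integer values.

\begin{theorem}[{\cite{KT}}]\label{thm_KT}
For dominant weights $\alpha,\beta,\gamma$ of $\GL_r$, one has $c^\gamma_{\alpha\beta}>0$ if and only if there is an integral honeycomb with boundary $(\alpha,\beta,-\gamma)$.
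\end{theorem}

We also use the tropical B\'ezout theorem~\cite[\S\,1.3]{MS}: a honeycomb of size $r$ meets a generic translate of a honeycomb of size $r'$ in $rr'$ points, counted with multiplicity.

\subsection{Even honeycombs}

Let $\sigma(a,b,c)=(-a,-c,-b)$. This is the reflection in the line $a=0$, which we call the \textit{axis}. It fixes $\xi_1$ and interchanges $\xi_2$ and $\xi_3$. A honeycomb is \textit{even} if it is $\sigma$-invariant and its segments and rays lying on the axis have even multiplicities.

\begin{proposition}\label{prop_even}
Let $\alpha$ and $\mu$ be partitions with at most $2p$ and $p$ parts, respectively. Then $R_{\Sp_{2p}}(\mu)$ occurs in $R_{\GL_{2p}}(\alpha)$ if and only if there is an integral even honeycomb of size $2p$ with boundary $(\pm\mu,\alpha,-\alpha)$.
\end{proposition}

\begin{proof}
By~\cite[Theorem~12.1]{Sun}, the multiplicity is the number of Littlewood--Richardson tableaux of shape $\alpha/\mu$ whose content $\delta$ satisfies $\delta_{2i-1}=\delta_{2i}$ for all $i$ and in which every entry $2i+1$ lies in the first $p+i$ rows. Let $\mu^{(k)}$ be the union of $\mu$ and the boxes with entries at most $k$. Since $\mu^{(k)}$ has at most one more row than $\mu^{(k-1)}$, the last condition is equivalent to
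\begin{equation}\label{eq_flag}
\mu^{(k)}\text{ has at most } p+k/2 \text{ rows for every } k.
\end{equation}

Use the coordinates $h=a$ (height) and $x=(b-c)/2$ in the plane. The nonhorizontal part of a honeycomb of size $2p$ is the sum of the graphs of functions $x_1(h)\ge\dots\ge x_{2p}(h)$ with slopes $\pm\frac12$. Balancing says that $x_k''=m_k-m_{k-1}$, where $m_0$ is the multiset of heights of the horizontal rays and $m_k$ is that of the horizontal segments between $x_k$ and $x_{k+1}$, possibly of length zero. The condition on the slopes says that $m_k$ has $2p-k$ elements and interlaces $m_{k-1}$. Thus a honeycomb whose $\xi_3$-rays have values $-\alpha$ is the same as an interlacing pattern $(m_k)$ for which the functions
\[
x_k(h)=\alpha_k-\frac h2+\sum_{z\in m_k}(z-h)_+-\sum_{z\in m_{k-1}}(z-h)_+
\]
weakly decrease with $k$. It suffices to check $x_k\ge x_{k+1}$ at the points of $m_k$, because the difference is concave elsewhere and constant near $\pm\infty$.

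For a semistandard tableau of shape $\alpha/\mu$ with entries at most $j$ in row $j$, the multisets $m_k=\{\mu^{(k)}_j\mid k<j\le 2p\}$ interlace. If $t_{jk}$ is the number of entries $k$ in row $j$, then substitution gives
\[
(x_k-x_{k+1})(\mu^{(k)}_j)=\sum_{i<j}t_{ik}-\sum_{i\le j}t_{i,k+1},\qquad x_k(0)=\delta_k .
\]
So the lattice word condition is the condition $x_k\ge x_{k+1}$. Condition~\eqref{eq_flag} says that the number $\ell_k$ of positive elements of $m_k$ is at most $p-k/2$. Conversely, an integral honeycomb with boundary $((\mu,0^p),\delta,-\alpha)$ satisfying these bounds comes from a tableau. Indeed, the only inequalities not given by interlacing are $t_{kk}\ge0$, and $t_{kk}\ge t_{2p,2p}=\alpha_{2p}\ge 0$.

Now keep the functions $x_k$ for $h\ge0$ and extend them to even functions. The positive elements of $m_k$ are retained and reflected, and $0$ acquires multiplicity $2p-k-2\ell_k$. Hence the bounds on $\ell_k$ say exactly that we obtain a $\sigma$-invariant honeycomb with boundary $(\pm\mu,\alpha,-\alpha)$. Every such honeycomb arises in this way, as one sees by replacing the negative elements of its pattern with zeros. Its multiplicity on the axis between $x_k(0)$ and $x_{k+1}(0)$ has the parity of $k$. It is therefore even if and only if $\delta_k=\delta_{k+1}$ for all odd~$k$.
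\end{proof}

\section{Networks of honeycombs}\label{s_net}

Fix the group $K$ of~\eqref{eq_K}, a sequence $\lambda_1\ge\dots\ge\lambda_n>0$, and a rational dominant weight $\mu$ of~$K$.

\subsection{Configurations}

A \textit{chain} with inputs $\nu^1,\dots,\nu^j$ and output $\nu$ consists of $j-1$ honeycombs, each in its own plane, with boundaries $(\beta^{i-1},\nu^i,-\beta^i)$ for $2\le i\le j$, where $\beta^1=\nu^1$ and $\beta^j=\nu$. For $j=1$ it is just the equality $\nu^1=\nu$. A \textit{configuration} for $(\lambda;\mu)$ consists of multisets $\alpha^{k,l}$ ($1\le l\le b_k$) and $\gamma^k$ of cardinality $n_k$ together with
\begin{itemize}
\item the \textit{main chain}, with output $\lambda$, whose inputs are all the $\alpha^{k,l}$, each padded with $n-n_k$ zeros;
\item for each $k$, a chain with inputs $-\alpha^{k,1},\dots,-\alpha^{k,b_k}$ and output $-\gamma^k$;
\item for each $k\le s$, an even honeycomb with boundary $(\pm\mu^k,\gamma^k,-\gamma^k)$, lying in a plane $B_k$.
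\end{itemize}
For $k>s$ we require $\gamma^k=\mu^k$.

\begin{proposition}\label{prop_conf}
In every configuration, all elements of the $\alpha^{k,l}$ are positive. If $\lambda$ and $\mu$ are integral, then $R_K(\mu)$ occurs in $R_{\GL_n}(\lambda)$ if and only if there is an integral configuration for $(\lambda;\mu)$.
\end{proposition}

\begin{proof}
If $c^\gamma_{\alpha\beta}>0$ then $\gamma_{i+j-1}\le\alpha_i+\beta_j$, so $\gamma$ has no more positive entries than $\alpha$ and $\beta$ together. Clear denominators and apply this along the main chain. Since $\lambda$ has $n=\sum b_kn_k$ positive entries, the first claim follows. For the second, restrict through
\[
\GL_n\supset\prod_k\GL(W_k)^{b_k}\supset\prod_k\GL(W_k)\supset K
\]
and use Theorem~\ref{thm_KT} and Proposition~\ref{prop_even}.
\end{proof}

In particular, the values of all rays are bounded in terms of $\lambda$ and $\mu$.

For every honeycomb in a chain, add its image under $\sigma$, placed in a new plane. The resulting collection of planes, with $\sigma$ acting on it, is called the \textit{network}. Each multiset of ray values not prescribed by $\lambda$, $\mu$, or the padding now matches its negative in another plane. In particular, the $\xi_3$-rays of $B_k$ match rays of the original chains, and its $\xi_2$-rays match rays of their mirror images. We join matching rays at infinity and call such a pair a \textit{link}. The other rays are \textit{legs}. Removing the axes of the planes $B_k$ splits the network into two parts interchanged by~$\sigma$.

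\subsection{Curves and flows}

A \textit{curve} is a finite trivalent graph with legs, equipped with a fixed-point-free involution $\sigma$ and an equivariant map to the network. We require that the three edges at a vertex leave it in the directions $\xi_1,\xi_2,\xi_3$ or in the directions $-\xi_1,-\xi_2,-\xi_3$, and that each edge be a segment of positive length, a link, or a leg. Thus there are two \textit{types} of vertices, $\sigma$ preserves the type, and the ends of a segment have opposite types. Edges may cross and overlap. The image of a curve with the prescribed legs is a configuration: the multiplicities on an axis are even because $\sigma$ permutes the edges freely.

For an oriented edge $e$, let $v(e)$ be its value if it points along some $\xi_i$ and minus its value otherwise. On a link the two rays give the same number. The sum of $v$ over the edges leaving a vertex is zero, and $v(\sigma e)=-v(e)$. Any antisymmetric function $\psi$ on oriented edges with these two properties is called a \textit{flow}. It is \textit{closed} if it vanishes on the legs. For small $|\tau|$, the function $v+\tau\psi$ defines a curve with the same graph; we say that we \textit{run} $\psi$ for time $\tau$. The lengths of the segments are affine in $\tau$, and we can continue until some segment \textit{collapses}. At that moment the image is still a configuration.

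\begin{lemma}\label{lem_present}
Every configuration is the image of a curve with exactly $|w(P)|$ vertices over each point $P$. In particular, if two vertices of opposite types have the same image, as happens when a segment collapses, then the same configuration is the image of a curve with fewer vertices.
\end{lemma}

\begin{proof}
Near $P$, a honeycomb is a sum of $|w(P)|$ tripods of one type and of straight lines. If $P$ is on an axis, then $w(P)$ and the number of lines along the axis are even, so $\sigma$ can be made to permute these branches freely. Join the branches equivariantly along segments and links. Along an axis this is possible because $\sigma$ acts freely at both ends. The last claim holds since $w(P)$ is the difference between the numbers of vertices of the two types over~$P$.
\end{proof}

A curve is \textit{reduced} if it has no nonzero closed flow and no two vertices of opposite types with the same image. A nonzero closed flow, run in a suitable direction, always collapses a segment. If it is nonzero on a link, this follows from the boundedness of ray values. Otherwise it fixes all rays, and so it must change some length. By Lemma~\ref{lem_present}, a curve with the fewest vertices among those with given legs is reduced.

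\begin{lemma}\label{lem_rigid}
Suppose that a curve has no nonzero closed flow. Then each of its connected components is either a tree $D$ with $\sigma D\ne D$, or is $\sigma$-invariant and has a unique cycle, on which $\sigma$ acts as a half-turn.

Suppose that the legs of a component $D$ have integer values. Then so do its edges outside the cycle. Let $\epsilon$ be the sum of the values of the legs of $D\cup\sigma D$, one from each $\sigma$-orbit. If $\epsilon$ is even then $D$ is integral. If $\epsilon$ is odd then $D$ has a cycle, and all values on the cycle lie in $\frac12+\ZZ$.
\end{lemma}

\begin{proof}
Closed flows are the anti-invariant elements of the first homology of the graph. Hence a noninvariant component is a tree. If $D$ is invariant and $D/\sigma$ has first Betti number $g$, then $D$ has first Betti number $2g-1$, and the anti-invariant part has dimension $g-1$. So $g=1$.

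The value of an edge outside the cycle is a sum of values of legs. For a tree, the values of all legs add up to zero. If $D$ has a cycle, cut it at two opposite edges $e$ and $\sigma e$. This splits $D$ into two trees interchanged by $\sigma$, and the values of the legs of $D$ in one of them add up to $2v(e)$.
\end{proof}

This proof uses only the graph, the involution, and the flow $v$. It does not need positivity of lengths.

\subsection{The intersection form}

We shall sometimes cut all links between certain pairs of planes, compatibly with $\sigma$, and regard their rays as legs. Consider a connected component $D$ of a reduced curve, cut or not. We call $D$ a \textit{loop} if its legs are integral and it has a nonintegral cycle. We call it an \textit{arc} if it is a tree with exactly two nonintegral legs. The nonintegral edges form the \textit{core} of $D$, which is the cycle or the path between the two legs. The other edges are oriented away from the core.

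For unions $D,D'$ of components, put
\[
Q(D,D')=\sum_{\Pi} r_\Pi(D)\,r_\Pi(D')-R(D,D').
\]
Here $\Pi$ runs over the planes, $r_\Pi(D)$ is the size of the honeycomb traced by $D$ in $\Pi$, and $R(D,D')$ is the number of pairs of an integral leg of $D$ and an integral leg of $D'$ with the same image.

\begin{lemma}\label{lem_Q}
Let each of $D,D'$ be a loop or an arc.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q(D,D')\ge0$.
\item If $D$ is a loop then $Q(D,D)>0$.
\item If $D\ne D'$ and $Q(D,D')>0$, then one of the following occurs:
\begin{itemize}
\item a \emph{crossing}: edges of $D$ and $D'$ cross at interior points;
\item a \emph{proper overlap}: the cores overlap along a segment, or two oppositely oriented edges outside the cores do;
\item a \emph{fork}: two equally oriented edges outside the cores overlap, and one of them ends at a vertex while the other goes on.
\end{itemize}
\end{enumerate}
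\end{lemma}

\begin{proof}
By B\'ezout's theorem, the sum in the definition of $Q$ counts the intersections of $D$ with a small generic translate of $D'$ in each plane. They arise near pairs $(z,z')\in D\times D'$ with the same image. As the curve is reduced, such a pair is a crossing, a pair of vertices of the same type, a vertex and an interior point of an edge, or a pair of interior points of parallel edges. The first three kinds contribute one intersection each, and the last contributes none.

The pairs other than crossings form a graph $Y$, which we continue through coinciding links. Pairs of the second kind are its trivalent vertices, pairs of the third kind are its univalent vertices, and pairs of coinciding legs are its ends. Let a component of $Y$ have $u$ univalent vertices, $\rho$ ends, and first Betti number $g$. It has $\rho+u+2g-2$ trivalent vertices, so it contributes
\begin{equation}\label{eq_count}
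\rho+2(u+g-1)
\end{equation}
intersections.

(a) The number~\eqref{eq_count} is at least $\rho$ unless $u=g=0$. In that case the component is a finite tree covering $D$, hence isomorphic to $D$. Then two of its ends are nonintegral and are not counted in $R(D,D')$.

(b) It suffices to find a crossing or a component of $Y$ with $u\ge2$. The core is connected and $\sigma$-invariant, so one of its points $z$ lies on an axis. No core edge lies along the axis, whose value is an integer. If $z$ is not a vertex then $(z,\sigma z)$ is a crossing.

If $z$ is a vertex, then $(z,\sigma z)$ is a trivalent vertex of $Y$. Follow the pairs of core edges from it in both directions. Either we reach two univalent vertices, or the path closes up. In the latter case, number the vertices of the core as $z_i$ with $i\in\ZZ/2L\ZZ$, where $z_0=z$ and $\sigma z_i=z_{i+L}$. For one choice of sign, the edges $z_iz_{i+1}$ and $z_{L\pm i}z_{L\pm(i+1)}$ have the same oriented image for all $i$. With the sign $+$, the core lies on the axis. With the sign $-$, it doubles back on itself near $i=L/2$. Both are impossible.

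(c) Suppose none of the three occurs. A core edge cannot overlap an integral edge, so $Y$ consists of pairs of equally oriented edges outside the cores. It inherits an orientation without directed cycles. Each trivalent vertex has one incoming edge, each end is integral and outgoing, and each univalent vertex is a source because there is no fork. So every component is a rooted tree, with $u=1$ and $g=0$. By~\eqref{eq_count}, $Q(D,D')=0$.
\end{proof}

\begin{proposition}\label{prop_hodge}
Let $D$ be a loop and $D'$ a loop or an arc in an uncut reduced curve. Then $Q(D,D')>0$.
\end{proposition}

\begin{proof}
Let $E$ be a $\sigma$-invariant union of components. It has the same size $r$ in all planes of the main chain. It has the same number $d_k$ of rays in each of $\alpha^{k,1},\dots,\alpha^{k,b_k},\gamma^k$, and this is its size in the $k$th chain and in $B_k$. (If $\sum b_k=1$, put $r=d_1$.) At each input of the main chain corresponding to $k$, there are $r-d_k$ padding legs, and they all coincide. Let $m$ be the vector of multiplicities of all other integral legs. For two such unions, counting the mirror planes as well, we obtain
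\begin{align*}
Q(E,E')&=2\Bigl(\sum_k b_k-1\Bigr)rr'+2\sum_k(b_k-1)d_kd'_k+\sum_{k\le s}d_kd'_k\\
&\qquad-2\sum_k b_k(r-d_k)(r'-d'_k)-m\cdot m'\\
&=-2rr'+2\sum_k b_k(rd'_k+r'd_k)-\sum_{k\le s}d_kd'_k-2\sum_{k>s}d_kd'_k-m\cdot m'.
\end{align*}
As a form in the variables $(r,d,m)$, this is negative definite on the hyperplane $r=0$. Since $Q(D,D)>0$, it is negative definite on the orthogonal complement of the vector of $D$. The vector of $E=D'\cup\sigma D'$ is nonzero, and $Q(E,E)\ge0$ by Lemma~\ref{lem_Q}(a). Hence $Q(D,E)\ne0$. It remains to note that $Q(D,\sigma D')=Q(D,D')\ge0$.
\end{proof}

\subsection{Joining two components}

Let $z$ be a point of a loop $D$. Define $\psi_z$ by sending one unit from $z$ to the core, half a unit each way around the core to the opposite point, and one unit on to $\sigma z$. If $D$ is an arc, send one unit from $z$ to the core and half a unit out along each nonintegral leg, and subtract the mirror image. In both cases $\psi_z$ is a flow except for a source at $z$ and a sink at~$\sigma z$.

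\begin{lemma}\label{lem_join}
Let $D,D'$ be loops or arcs of an uncut reduced curve, with $D'\ne D,\sigma D$. Suppose that they have a crossing, a proper overlap, or a fork at $(z,z')$. Then one can modify the graph near $z,z',\sigma z,\sigma z'$, possibly adding segments of length zero, so that one of $\pm(\psi_z-\psi_{z'})$ extends to a flow that gives a curve for all small $\tau>0$.

If $D$ and $D'$ are both loops, then this flow is closed and can be run until $\tau=1$. At that time $D\cup D'$ has become integral.
\end{lemma}

\begin{proof}
We describe the modification at $(z,z')$; its mirror image is performed at $(\sigma z,\sigma z')$. At a proper overlap, cut the two edges and reglue them crosswise. Then $\psi_z-\psi_{z'}$ is a flow.

At a crossing, insert a segment of length zero in the third direction, with one half of each edge at each of its ends. The source and the sink cancel, so $\psi_z-\psi_{z'}$ extends to the new segment. The two halves of each edge separate at unit speed. Hence the new length changes at a nonzero rate, and we choose the sign that makes it increase.

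At a fork, let $P$ be the image of the vertex and let $\eta,\eta'\in\{\pm\xi_i\}$ be the directions of its outgoing edges. Replace it by three vertices at $P+\tau\eta$, $P+\tau\eta'$, and $P+\tau\eta+\tau\eta'$, with the third joined to the other two. Attach to each of the first two vertices the corresponding outgoing edge and one of the two overlapping incoming edges. Attach to the third the continuation of the edge that went on. The two incoming edges move to opposite sides at unit speed, as required.

Now let $D,D'$ be loops. Every closed flow on the modified graph is a multiple of the one just constructed, since a flow on a loop with no sources or sinks other than $z,\sigma z$ and vanishing on the legs is a multiple of $\psi_z$. Suppose that the first collapse, of a segment $e$, occurs at $\tau_0>0$. The segments $e$ and $\sigma e$ are disjoint, because $\sigma$ acts freely and preserves types. Delete them, and at each of them join the four adjacent edges in collinear pairs. Closed flows on the resulting graph are closed flows on the previous graph that preserve the length of $e$, so they vanish. By Lemma~\ref{lem_rigid} and the remark following it, all values at time $\tau_0$ lie in $\frac12\ZZ$. The former core edges have values in $\frac12\pm\frac{\tau_0}2+\ZZ$. Hence $\tau_0$ is an integer, and $\tau_0\ge1$.

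At $\tau=1$, the core edges have moved by $\pm\frac12$ and the other old edges by integers. So these edges are integral, and then so are the new ones.
\end{proof}

\section{The branching monoids in cases (\ref{B1}) and (\ref{B2})}\label{s_main}

\subsection{Reductions}

Let $(\lambda;\mu)$ be a compatible pair for $(\SL_n,H)$ and lift $\lambda$ to a weight of $\GL_n$. Since $\widehat H=\FF^\times\cdot H$, compatibility says that $\mu$ extends uniquely to a weight of $\widehat H$ that agrees with $\lambda$ on the scalars. This lifting preserves multiplicities and commutes with taking multiples. We may choose the lift so that $\lambda_n>0$.

Let $(\mu^1,\dots,\mu^t)$ be the restriction of the lifted weight to $K$. As $K$ contains the scalar $-1$, we have
\begin{equation}\label{eq_par}
|\lambda|\equiv|\mu^1|+\dots+|\mu^t|\pmod 2 .
\end{equation}
In case~(\ref{B1}), the multiplicities for $\widehat H$ are those for $K$. In case~(\ref{B2}), the weight also specifies the degrees $f_1,f_2$ with which the scalars of $W_1,W_2$ act. They satisfy $f_k\equiv|\mu^k|\pmod2$ and $f_1+f_2=|\lambda|-\sum_{k>2}|\mu^k|$. The proof of Proposition~\ref{prop_conf} shows that in this case the multiplicity is positive exactly when there is an integral configuration with $|\gamma^2|=f_2$.

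\subsection{Statement of the results}

\begin{theorem}\label{thm_B1}
In case~\textup{(\ref{B1})}, the following conditions on a pair $(\lambda;\mu)$ of dominant weights of $\SL_n$ and $H$ are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R_H(\mu)$ occurs in $R_{\SL_n}(\lambda)$.
\item The pair is compatible, and $R_H(N\mu)$ occurs in $R_{\SL_n}(N\lambda)$ for some $N\ge1$.
\end{enumerate}
Thus $\Gamma_I(\SL_n,H)$ is saturated for every $I\subset\{1,\dots,n-1\}$.
\end{theorem}

\begin{remark}
The second half of condition~(2) says that a rational configuration exists. In terms of the numbers of entries of each kind in each row of the tableaux involved, this is an explicit linear system. It consists of the Littlewood--Richardson inequalities for each plane and the equations of Sundaram's rule for each $B_k$.
\end{remark}

In case~(\ref{B2}), let $\chi_k$ be the character by which the connected center of $H$ acts on $W_k$, and regard $\chi=2\chi_2-2\chi_1$ as a character of~$H$.

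\begin{theorem}\label{thm_B2}
In case~\textup{(\ref{B2})}, let $(\lambda;\mu)$ be a compatible pair with a positive multiple in $\Gamma(\SL_n,H)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are integers $j_-\le0\le j_+$ such that $(\lambda;\mu+j_\pm\chi)\in\Gamma(\SL_n,H)$.
\item Put $q=\frac12\min(n_1,n_2)$ and let $I$ be $\{1,\dots,q\}$ or $\{n-q,\dots,n-1\}$. If $\lambda$ involves only the $\pi_i$ with $i\in I$, then $(\lambda;\mu)\in\Gamma(\SL_n,H)$. Thus $\Gamma_I(\SL_n,H)$ is saturated.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem_fail}
Orthogonal blocks cannot be allowed in Theorem~\ref{thm_B1}. For $\SO_n\subset\SL_n$ with $n\ge4$ and for $\Spin_7\subset\SL_8$, the pair $(\pi_2;0)$ is compatible. By~\cite[Tables~3 and~4]{AP1}, it does not belong to the monoid, whereas its double does.
\end{remark}

\section{The monoids in case (\ref{B1})}\label{s_B1}

\begin{proposition}\label{prop_int}
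Let $\lambda$ and $\mu$ be integral and satisfy~\eqref{eq_par}. If there is a configuration for $(\lambda;\mu)$, then there is an integral one.
\end{proposition}

\begin{proof}
Take a reduced curve with the given legs. The sum of the values of the legs, one from each $\sigma$-orbit, is congruent to $|\lambda|+\sum|\mu^k|$ modulo~$2$. By Lemma~\ref{lem_rigid}, all components are integral except for an even number of loops. Divide the loops into pairs arbitrarily. By Proposition~\ref{prop_hodge} and Lemma~\ref{lem_Q}(c), Lemma~\ref{lem_join} applies to each pair. It makes the pair integral without changing the legs or the other components.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_B1}}]
Clearly (1) implies (2). If (2) holds, divide an integral configuration for $(N\lambda;N\mu)$ by $N$ and apply Propositions~\ref{prop_int} and~\ref{prop_conf}.
\end{proof}

\section{The monoids in case (\ref{B2})}\label{s_B2}

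Here we must control how the rounding changes $f=|\gamma^2|$. Fix a pair as in Theorem~\ref{thm_B2}. Cutting the links at $B_2$ splits the network into two networks. The first, $\mathcal A$, is the network for the group in which $\Sp(W_2)$ is replaced by $\GL(W_2)$. The second, $\mathcal B$, is the plane $B_2$, which is the network for $\Sp(W_2)\subset\GL(W_2)$.

\subsection{Correcting the parity}

For $\mathcal N\in\{\mathcal A,\mathcal B\}$, let $F(\mathcal N)\subset\QQ_{>0}^{n_2}$ consist of the vectors whose entries form the multiset $\gamma^2$ of a configuration in $\mathcal N$, the other legs being fixed. This set is invariant under permutations of the coordinates. Since branching monoids are closed under addition, it contains the segment between any two of its points that are \textit{similarly ordered}, that is, sorted by a common permutation.

For a unit cube $U$ of any dimension with positive integral vertices and edges parallel to the coordinate axes, let $P(U)$ be the convex hull of the vertices of $U$ lying in $F(\mathcal N)$.

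\begin{lemma}\label{lem_cube}
One has $F(\mathcal N)\cap U\subset P(U)$. The ends of an edge of $P(U)$ differ in at most two coordinates.
\end{lemma}

\begin{proof}
Let $y\in F(\mathcal N)\cap U$ be nonintegral, and take a curve with the fewest vertices for $y$. By Lemma~\ref{lem_rigid}, a nonintegral leg lies in an invariant component or in a tree with another nonintegral leg. A path from it to its mirror image, or to the other leg, minus the mirror image of this path, is a flow that changes only one or two coordinates of $y$, both nonintegral. Call such flows \textit{elementary}. Run one in each direction until a coordinate becomes an integer or a segment collapses. The first claim follows by induction on the number of nonintegral coordinates and then on the number of vertices.

Let $y',y''$ be the ends of an edge of $P(U)$. If they are similarly ordered, their midpoint lies in $F(\mathcal N)$. An elementary flow moves it in both directions inside $P(U)$, hence along the edge. If they are not similarly ordered, then in some two coordinates they equal $(j,j+1)$ and $(j+1,j)$. Transposing these coordinates gives two vertices of $P(U)$ with the same midpoint, which must be $y''$ and $y'$.
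\end{proof}

\begin{proposition}\label{prop_odd}
Let $y\in F(\mathcal A)\cap F(\mathcal B)$ be integral. Then there is an integral configuration for $(\lambda;\mu)$ with $f\ge|y|-1$.
\end{proposition}

\begin{proof}
If $|y|\equiv|\mu^2|\pmod2$, apply Proposition~\ref{prop_int} to $\mathcal A$ and to $\mathcal B$. So assume that the parity condition fails; by~\eqref{eq_par}, it fails in both networks. Proposition~\ref{prop_int} for the whole network gives an integral $y^*\in F(\mathcal A)\cap F(\mathcal B)$ with $|y^*|\equiv|\mu^2|$. Sort both $y$ and $y^*$.

Put $x_i=|y^*_i-y_i|$, so that $\sum x_i$ is odd. For $x_i\ne0$, let $u_i$ be the $i$th basis vector multiplied by the sign of $y^*_i-y_i$. Let $U$ be the cube spanned by the $u_i$ at $y$, and put
\[
\Phi(\mathcal N)=\{i\mid x_i\ne0,\ y+u_i\in F(\mathcal N)\}.
\]

We claim that if $[y,y+u_i+u_j]$ is an edge of $P(U)$, then $i$ or $j$ lies in $\Phi(\mathcal N)$. The ends of this edge are similarly ordered, because $y$ and $y^*$ are. Take a curve with the fewest vertices for its midpoint. Every elementary flow moves the midpoint along the edge. Hence the nonintegral legs belong to an arc $D'$ and to $\sigma D'$, and the sum of the values of the legs of $D'$ vanishes all along the edge. Since the parity condition fails at $y$, Lemma~\ref{lem_rigid} shows that there is a loop $D$ among the other components.

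By Proposition~\ref{prop_hodge} and Lemmas~\ref{lem_Q}(c) and~\ref{lem_join}, we can join $D$ and $D'$. The resulting flow changes only the $i$th and $j$th coordinates, and it changes the sum of the values of the legs of $D'$. So $F(\mathcal N)$ contains a point of the square spanned by $u_i,u_j$ at $y$ that is not on our diagonal. The claim follows from Lemma~\ref{lem_cube} applied to this square.

The segment from $y$ to $y^*$ starts inside $P(U)$, so $y^*-y=\sum x_iu_i$ is a nonnegative combination of the edge vectors at $y$. By Lemma~\ref{lem_cube} and the claim, each of them involves at least as many indices in $\Phi(\mathcal N)$ as outside it. Therefore
\[
\sum_{i\in\Phi(\mathcal N)}x_i\ge\frac12\sum_i x_i ,
\]
and the inequality is strict because $\sum x_i$ is odd. Hence there is an index $i\in\Phi(\mathcal A)\cap\Phi(\mathcal B)$. The point $y+u_i$ falls under the first case of the proof.
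\end{proof}

\subsection{Joining loops at equal levels}

Orient the links at $B_2$ from the original chains into $B_2$, and from $B_2$ into the mirror chains. The sum of $v$ over these oriented links is $2f$. The involution $\sigma$ reverses their orientation.

Let $D$ be a loop of a reduced curve in the whole network. Since $\sigma$ preserves the orientation of its cycle, the cycle passes through these links equally often in both directions. So there is an integer function $\lev$ on $D$, even in $\mathcal A$ and odd in $\mathcal B$, that increases by $1$ across each oriented link and is locally constant elsewhere. The sum $\lev(z)+\lev(\sigma z)$ is an even constant $2c(D)$. Adding an even integer to $\lev$, we arrange that $c(D)\in\{0,1\}$.

The function $\psi_z$ changes $f$ at the rate $\frac12(\lev(\sigma z)-\lev(z))=c(D)-\lev(z)$. Thus joining loops $D,D'$ by Lemma~\ref{lem_join} at points of equal level changes $f$ by
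\begin{equation}\label{eq_change}
\pm\bigl(c(D)-c(D')\bigr).
\end{equation}

\begin{lemma}\label{lem_walk}
Suppose that the cores of distinct loops $D,D'$ pass through the same plane $B_k$ at the same level. Then $D$ and $D'$ have a crossing, a proper overlap, or a fork at points of equal level.
\end{lemma}

\begin{proof}
Cut all links, and let $E,E'$ be the pieces of $D,D'$ containing the two passages. Each is a loop or an arc, and the orientation of its edges outside the core is inherited from $D$ or $D'$. If $Q(E,E')>0$, we are done by Lemma~\ref{lem_Q}(c). If one of the pieces is a loop, this inequality holds by Proposition~\ref{prop_hodge} for the network $B_k$.

Consider any two arcs $E,E'$ lying in one plane and having $Q(E,E')=0$. Let $r,r'$ be their sizes and $m,m'$ the multiplicity vectors of their integral legs. Then $rr'=m\cdot m'$, whereas $r^2\ge m\cdot m$ and $r'^2\ge m'\cdot m'$ by Lemma~\ref{lem_Q}(a). By the Cauchy--Schwarz inequality, $m/r=m'/r'$. The entries of $m$ and $m'$ add up to $3r-2$ and $3r'-2$, so $r=r'$ and $m=m'$. Consequently, the two nonintegral legs of $E$ have the same directions and the same sum of values as those of~$E'$.

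Follow the two cores out of $E,E'$ along rays of the same direction. They enter a common plane at equal levels along rays of the same direction, and we repeat the argument. If $Q$ vanishes at every step, then the difference between the values of $v$ on the links traversed simultaneously is constant. The average of $v$ over the links of either oriented cycle is zero, since $v(\sigma e)=-v(e)$. Hence the difference is zero, and the cores overlap at equal levels.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_B2}}

(a) By hypothesis, there is a configuration with $f=f_2$. As branching monoids are finitely generated, the values of $f$ on configurations form a closed interval with rational ends. Let $f^*\ge f_2$ be its upper end, and take a curve with the fewest vertices among those with $f=f^*$. Every closed flow preserves $f$, since it can be run in both directions. Hence this curve is reduced. As in \S\,\ref{s_B1}, it is integral apart from an even number of loops.

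If $c(D)=1$, the core of $D$ takes the level $1$, which it does in $B_2$. If $c(D)=0$, the core either stays at level $0$ or passes from level $-1$ to level $1$. In both cases it passes through $B_1$ at level $0$, because in $\mathcal A$ the chains and their mirror images are connected only through $B_1$. By Lemma~\ref{lem_walk} and~\eqref{eq_change}, loops with equal $c$ can be made integral in pairs without changing $f$.

We are left with no loops, or with two loops $D,D'$ such that $c(D)=0$ and $c(D')=1$. In the latter situation there are three cases.

\textit{Case~1: the core of $D$ leaves level $0$.} Then it passes through $B_2$ at level $1$, and Lemma~\ref{lem_walk} applies to $D,D'$.

\textit{Case~2: the core of $D$ stays at level $0$, and that of $D'$ leaves level $1$.} Cut the links at $B_2$. At level $0$, we find in $\mathcal A$ a loop contained in $D$ and an arc contained in $D'$. Proposition~\ref{prop_hodge} for $\mathcal A$ and Lemma~\ref{lem_Q}(c) show that $D$ and $D'$ can be joined at level~$0$.

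\textit{Case~3: both cores have constant level.} Then $\gamma^2$ is integral, and Proposition~\ref{prop_odd} applies.

Using~\eqref{eq_change} in the first two cases, we always obtain an integral configuration with $f\ge f^*-1\ge f_2-1$. In an integral configuration $f\equiv|\mu^2|\equiv f_2\pmod 2$, so $f=f_2+2j_+$ with $j_+\ge0$. Interchanging $W_1$ and $W_2$ gives~$j_-$.

(b) Passing to dual modules, we may assume $I=\{1,\dots,q\}$. This time lift $\lambda$ to a partition with at most $q$ parts. Since a multiple of $(\lambda;\mu)$ is in the monoid, all the $\mu^k$ are partitions with at most $q$ parts. The same holds for all highest weights occurring in the restriction to $\prod\GL(W_k)$.

For such weights, Littlewood's restriction rule (see~\cite{HTW}) says that the multiplicity of $R_{\Sp(W_k)}(\mu^k)$ in $R_{\GL(W_k)}(\gamma)$ is that of $R_{\GL_q}(\gamma)$ in $R_{\GL_q}(\mu^k)\otimes\operatorname S(\wedge^2\FF^q)$. Put $a_k=(f_k-|\mu^k|)/2$ for $k=1,2$. Then the multiplicity of $R_H(\mu+j\chi)$ in $R_{\SL_n}(\lambda)$ is the dimension of the weight space of weight $(a_1-j,a_2+j)$ in the $\GL_2$-module
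\[
\operatorname{Hom}_{\GL_q}\Bigl(R_{\GL_q}(\lambda),\ \bigotimes_{k=1}^t R_{\GL_q}(\mu^k)\otimes\operatorname S^{a_1+a_2}(\wedge^2\FF^q\otimes\FF^2)\Bigr).
\]
The weights of a $\GL_2$-module with a central character form an unbroken string. By part~(a), this string contains the weights with $j=j_-$ and $j=j_+$. Hence it contains the weight with $j=0$. \qed

\end{document}
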